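\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\neps}{\mathrel{\not\!\varepsilon}}
\newcommand{\bbot}{\mathord{\perp\!\!\!\perp}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\mix}[3]{(#1\,|\,#2)_{#3}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Pw}{\mathcal P}
\newcommand{\BB}{\mathbb B}
\newcommand{\CF}{\mathfrak C}
\newcommand{\cf}{\mathfrak c}
\newcommand{\one}{\mathbf 1}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sI}{\mathsf I}
\newcommand{\sK}{\mathsf K}
\newcommand{\sW}{\mathsf W}
\newcommand{\cc}{\mathsf{cc}}
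\newcommand{\kk}{\mathsf k}
\newcommand{\app}{\mathsf{app}}
\newcommand{\cont}{\mathsf{cont}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\ZFe}{ZF$_\varepsilon$}
\newcommand{\indi}{^{\mathrm{int}}}

\title{A program for the axiom of choice\\ over every realizability algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krivine obtained a program for the full axiom of choice by building a special realizability algebra, with instructions for parallelism and for fresh constants, and then taking a generic extension. We give a shorter proof of his theorem. It works for every algebra, and the program is a term of the $\lambda$-calculus with call/cc and nothing else. The core is an elementary argument showing that every realizability model satisfies Blass's axiom of small violations of choice.
\end{abstract}

\maketitle

\section*{Introduction}

Classical realizability turns proofs in ZF into programs of the $\lambda_c$-calculus, that is, the $\lambda$-calculus with the control instruction call/cc \cite{Gri90,Kri01}. Choice was added in stages: first dependent choice \cite{BBC98,Kri03}, then a well ordering of the reals \cite{Kri11}, and finally the full axiom AC \cite{Kri21}.

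The main theorem of \cite{Kri21} concerns a realizability algebra $\mathfrak A_0$ and a generic extension $\mathfrak A_1$, whose terms are pairs made of a term of $\mathfrak A_0$ and a forcing condition. For each axiom $A$ of ZFC, it gives a proof-like term $\Theta_A$ of $\mathfrak A_0$ such that $(\Theta_A,\one)$ realizes $A$ in $\mathfrak A_1$. The atomic formulas are evaluated by forcing over the model of $\mathfrak A_0$, while $\to$ and $\forall$ keep their usual realizability meaning. Hence a program extracted from a proof that uses AC can be translated and run without consulting the proof again.

The hard part is to show that AC can be forced over the model. Krivine designs $\mathfrak A_0$ for this purpose. A parallel instruction leaves at most four elements in the characteristic Boolean algebra $\gimel2$, so that the model splits into a product of two elementary extensions of the ground model. Two instructions on fresh constants make $\gimel\mathbb N$ countable, which gives a non-extensional choice principle and then well ordered choice. Two more instructions maintain a memory cell at the bottom of the stack.

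We show that all of this can be left out. AC can be forced over \emph{every} realizability model (Corollary~\ref{forceAC}), and Krivine's theorem holds with \emph{any} algebra in the role of $\mathfrak A_0$ (Theorem~\ref{main}). The terms $\Theta_A$ are the same for all algebras, and they run sequentially. The idea is that each set of the model is determined by one ordinal together with one table of truth values, and that these tables range over a fixed set.

\subsection*{Outline of the paper}
We assume the basic facts of classical realizability, recalled below, and the basic theory of forcing. No result of \cite{Kri21} is used.
\begin{description}
\item[Section 1] Realizability algebras and programs.
\item[Section 2] Realizability models, and one lemma for transferring facts from the ground model.
\item[Section 3] The new argument: every realizability model satisfies the axiom SVC of Blass \cite{Bla79}.
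\item[Section 4] The generic extension of an algebra. The memory cell becomes an ordinary argument, and correctness is a short computation of Boolean values.
\item[Section 5] The program for AC, its use in computations, and programs for the other axioms that can be forced.
\end{description}

The plan of forcing AC over a realizability model is that of \cite{Kri21}. So are the use of the sets $V_\alpha$ in Lemma~\ref{small} and the values given to atomic formulas in Section~\ref{generic}. Lemma~\ref{dichotomy} is a variant, with a direct proof, of the construction of an ultrafilter on $\gimel2$ in \cite{Kri15}. The algebra of Section~\ref{generic} adapts the extensions of \cite{Kri11,Kri21}, with the condition passed as first argument as in Miquel's translation \cite{Miq11}. What we believe to be new is the proof of SVC, in particular Lemma~\ref{key}, and its validity for all algebras.

\section{Realizability algebras}\label{algebras}

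A \emph{realizability algebra} $\A$ has a set $\Lambda$ of \emph{terms}, a set $\Pi$ of \emph{stacks} and a set of \emph{processes}. From terms $\xi,\eta$ and a stack $\pi$ one forms the terms $\xi\eta$ and $\kk_\pi$, the stack $\xi\cdot\pi$ and the process $\xi\star\pi$. Application associates to the left. Six terms $\sB,\sC,\sI,\sK,\sW,\cc$, the \emph{combinators}, are distinguished. \emph{Execution} is the least preorder $\succ$ on processes such that
\[
\begin{array}{ll}
\xi\eta\star\pi\succ\xi\star\eta\cdot\pi,&
\sC\star\xi\cdot\eta\cdot\zeta\cdot\pi\succ\xi\star\zeta\cdot\eta\cdot\pi,\\
\sI\star\xi\cdot\pi\succ\xi\star\pi,&
\sB\star\xi\cdot\eta\cdot\zeta\cdot\pi\succ\xi\star(\eta\zeta)\cdot\pi,\\
\sK\star\xi\cdot\eta\cdot\pi\succ\xi\star\pi,&
\cc\star\xi\cdot\pi\succ\xi\star\kk_\pi\cdot\pi,\\
\sW\star\xi\cdot\eta\cdot\pi\succ\xi\star\eta\cdot\eta\cdot\pi,\qquad&
\kk_\pi\star\xi\cdot\varpi\succ\xi\star\pi.
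\end{array}
\]
The algebra also has a \emph{pole} $\bbot$, a set of processes which contains every process that reduces to one of its members, and a set $\PL$ of \emph{proof-like} terms, which contains the combinators and is closed under application. It is \emph{coherent} if for each $\theta\in\PL$ some process $\theta\star\pi$ lies outside $\bbot$.

By a \emph{program} we mean an expression built from the six combinators by application. It denotes a proof-like term in every algebra. We write programs as $\lambda$-terms, using the translation of \cite{Kri11,Kri18}, for which $\lambda x\,t\star\xi\cdot\pi\succ t[\xi/x]\star\pi$.

\section{Realizability models}\label{models}

Fix a ground model $\M$ of ZFC and an algebra $\A$ in $\M$. Formulas are built with $\to,\forall,\bot,\top$ from three relation symbols $\neps,\notin,\subset$ and from \emph{functionals}. A functional is a symbol for a map $\M^k\to\M$ definable in $\M$ from $\A$; its arguments are written in brackets. We write $x\eps y$ and $x\in y$ for the negations of $x\neps y$ and $x\notin y$, and $x=_\in y$ for $x\subset y\wedge y\subset x$. A \emph{formula of ZF} uses only $\notin$ and $\subset$.

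Each closed formula $F$ with parameters in $\M$ has a \emph{falsity value} $\|F\|\subseteq\Pi$. A term $\xi$ \emph{realizes} $F$, written $\xi\Vdash F$, if $\xi\star\pi\in\bbot$ for all $\pi\in\|F\|$. The definition is
\begin{gather*}
\|\bot\|=\Pi,\qquad\|\top\|=\emptyset,\qquad\|a\neps b\|=\{\pi\;;\;(a,\pi)\in b\},\\
\|F\to G\|=\{\xi\cdot\pi\;;\;\xi\Vdash F,\ \pi\in\|G\|\},\qquad
\|\forall x\,F(x)\|=\textstyle\bigcup_a\|F(a)\|.
\end{gather*}
The values of $a\subset b$ and $a\notin b$ are defined by recursion on ranks, as those of $\forall z(z\notin b\to z\neps a)$ and $\forall z(z\subset a\to(a\subset z\to z\neps b))$ respectively.

The theory \ZFe\ consists of the two equivalences
\[
x\in y\leftrightarrow(\exists z\eps y)\,x=_\in z,\qquad x\subset y\leftrightarrow(\forall z\eps x)\,z\in y,
\]
and of the axioms of ZF other than extensionality, written for $\eps$. Comprehension and collection are included for all formulas of the language.

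\begin{thm}[\cite{Kri01,Kri12,Kri18}]\label{basic}\leavevmode
\begin{enumerate}
\item[(i)] (Adequacy.) The program extracted from a proof of $F$ in classical natural deduction realizes $F$. This holds whatever falsity values are given to the atomic formulas other than $\bot$.
\item[(ii)] Each axiom of \ZFe\ is realized by a program which does not depend on $\A$.
\item[(iii)] \ZFe\ proves $x\eps y\to x\in y$, and it proves the axioms of ZF, with $=_\in$ as equality.
\end{enumerate}
\end{thm}

We say that $F$ \emph{holds in} $\N$ if a single program realizes its universal closure for every $\A$. By adequacy these formulas are closed under classical deduction. We may therefore reason about $\N$ as about an ordinary model of \ZFe, the \emph{realizability model}, and each such argument produces a program. The elements of $\N$ are called \emph{individuals}. Taken up to $=_\in$, they form a model $\N_\in$ of ZF.

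If a formula attaches to each $u\eps X$ a set $v(u)$ of $\N_\in$, then $\{v(u)\;;\;u\eps X\}$ is a set of $\N_\in$: collect representatives of the $v(u)$, then apply comprehension. The map $v$ need not respect $=_\in$.

\subsection*{Transfer from the ground model}
Any map $R:\M^k\to\Pw(\Pi)$ definable in $\M$ is the falsity value of a formula, namely $\emptyset\neps r[\vec x]$ where $r[\vec x]=\{\emptyset\}\times R(\vec x)$. So we may introduce a formula by prescribing its falsity value. Let $\|a\ne b\|$ be $\Pi$ if $a=b$ and $\emptyset$ otherwise, and let $a=b$ be the formula $a\ne b\to\bot$.

For a statement $\varphi(\vec x)$ about $\M$, the functional $\langle\varphi\rangle\in\{0,1\}$ is its truth value in $\M$. We abbreviate the formula $\langle\varphi\rangle=1$ by $\Box\varphi$. Thus $\|\Box\varphi\|$ is $\|\bot\to\bot\|$ if $\varphi$ is true, and is the larger set $\|\top\to\bot\|$ if $\varphi$ is false. In particular $\Box(x=y)$ and $x=y$ have the same value. We use the functionals $\gimel X=X\times\Pi$ and $\rk x$, the rank of $x$ in $\M$.

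\begin{lem}\label{transfer}\leavevmode
\begin{enumerate}
\item[(i)] If, in $\M$, $\varphi(\vec x)$ implies $\|G(\vec x)\|\subseteq\|F(\vec x)\|$, then $\Box\varphi\to(F\to G)$ holds in $\N$.
\item[(ii)] If, in $\M$, $\|G(\vec y)\|\subseteq\bigcup\{\|F(\vec x,\vec y)\|\;;\;\varphi(\vec x,\vec y)\}$ for all $\vec y$, then $\forall\vec x(\Box\varphi\to F)\to G$ holds in $\N$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The program is $\lambda u\lambda v\,\cc(\lambda k\,u(kv))$. Given $u\Vdash\Box\varphi$, $v\Vdash F$ and $\pi\in\|G\|$, execution reaches $u\star(\kk_\pi v)\cdot\pi$. If $\varphi$ is true, then $v\star\pi\in\bbot$, so $\kk_\pi v\Vdash\bot$. If $\varphi$ is false, we only need $\kk_\pi v\Vdash\top$. In both cases $(\kk_\pi v)\cdot\pi\in\|\Box\varphi\|$.

(ii) The program is $\lambda u\,u\sI$. A stack in $\|G\|$ lies in $\|F(\vec x,\vec y)\|$ for some $\vec x$ satisfying $\varphi$, and for this $\vec x$ we have $\sI\Vdash\Box\varphi$.
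\end{proof}

\begin{cor}\label{rules}
The following hold in $\N$.
\begin{enumerate}
\item[(a)] $\exists\vec x\,\Box\varphi(\vec x,\vec y)$, provided that $\M\models\forall\vec y\,\exists\vec x\,\varphi$.
\item[(b)] $\Box\varphi_1\wedge\dots\wedge\Box\varphi_n\to\Box\psi$, provided that $\varphi_1,\dots,\varphi_n$ imply $\psi$ in $\M$ (here $n\ge0$).
\item[(c)] $\Box(\|F\|=\|G\|)\to(F\leftrightarrow G)$. In particular $=$ obeys the axioms of equality.
\item[(d)] $x\eps\gimel X\leftrightarrow\Box(x\in X)$, and $x\eps y\to\Box(\rk x<\rk y)$.
\item[(e)] $\exists x\,F(x,\vec y)\to\exists x\,(F(x,\vec y)\wedge\Box(\rk x<g[\vec y]))$, for a functional $g$ with ordinal values which depends on $F$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) is part (ii) of the lemma with $F=G=\bot$. When $\vec x$ is empty, it gives (b) for $n=0$. The general case of (b) follows, since part (i) gives $\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)$. Also (c) is an instance of (i).

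In (d), the two sides of the equivalence have the same falsity value. The implication is the contrapositive of an instance of (i), because $\|x\neps y\|$ is empty unless $\rk x<\rk y$.

For (e), since $\Pi$ is a set, there is a least ordinal $g[\vec y]$ such that $\|\forall x\,\neg F(x,\vec y)\|$ is the union of the $\|\neg F(x,\vec y)\|$ with $\rk x<g[\vec y]$. Apply (ii) and take the contrapositive.
\end{proof}

Rule (b) allows ordinary reasoning in $\M$ under the sign $\Box$, and we often use it without mention.

\section{Small violations of choice}\label{svc}

Call a set $Z$ a \emph{seed} if every set is the image of a subset of $\alpha\times Z$ for some ordinal $\alpha$. The axiom SVC says that a seed exists \cite{Bla79}. We prove it in $\N_\in$. Throughout this section we reason in $\N$, unless $\M$ is mentioned.

Define in $\M$ the functionals
\[
\mix xya=\begin{cases}x&\text{if }a=1,\\y&\text{otherwise,}\end{cases}
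\qquad\bar a=\langle a\ne1\rangle,\qquad a\vee b=\langle a=1\text{ or }b=1\rangle.
\]
We say that $\varphi$ holds \emph{on} $a$ if $\Box(a=1\to\varphi)$. As a mental picture, an individual is a family of elements of $\M$, and $\Box\varphi$ says that $\varphi$ is true at every index. Then $a$ is a set of indices, and $\mix xya$ agrees with $x$ on $a$ and with $y$ elsewhere.

The first lemma says that if a problem does not involve the part of $y$ on $a$, then the size of a solution on $a$ does not depend on $y$.

\begin{lem}\label{indep}
Let $F(x,y,a,\vec u)$ be a formula in which $y$ occurs only in terms $\mix tya$, with $y$ not in $t$. There is a functional $g$ with ordinal values such that, whenever some $x$ satisfies $F(x,y,a,\vec u)$, one such $x$ has $\rk x<g[\vec u]$ on $a$.
\end{lem}

\begin{proof}
Let $g_0[y,a,\vec u]$ be given by Corollary~\ref{rules}(e), and put $g[\vec u]=g_0[\emptyset,1,\vec u]$. Replacing $y$ by $y'=\mix\emptyset ya$ does not change $F$, because $\mix t{y'}a=\mix tya$. So there is a solution with $\Box(\rk x<g_0[y',a,\vec u])$. In $\M$, $a=1$ implies $g_0[y',a,\vec u]=g[\vec u]$.
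\end{proof}

\subsection*{Measuring individuals by ordinals}
Define in $\M$, by recursion on the rank, the functional $\hat x=\gimel\{\hat y\;;\;\rk y<\rk x\}$ (for such names, see \cite{Mat23}). Let $\rho(x)$ be the rank of $\hat x$ \emph{computed in} $\N_\in$. In $\M$, $\rk x\le\rk y$ implies $\hat x\subseteq\hat y$, and $\rk x<\rk y$ implies $\|\hat x\neps\hat y\|=\Pi$. By Lemma~\ref{transfer}(i), $\Box(\rk x\le\rk y)$ therefore gives $\forall z(z\eps\hat x\to z\eps\hat y)$, and $\Box(\rk x<\rk y)$ gives $\hat x\eps\hat y$. Hence
\begin{equation}\label{mono}
\Box(\rk x\le\rk y)\to\rho(x)\le\rho(y),\qquad\Box(\rk x<\rk y)\to\rho(x)<\rho(y).
\end{equation}
Put $\rho_a(x,y)=\rho(\mix xya)$. Then $\rho_a(y,y)=\rho(y)$ and $\rho_a(x,y)=\rho_{\bar a}(y,x)$, and by \eqref{mono}
\begin{equation}\label{monoa}
\text{if $\rk x\le\rk x'$ on $a$, then }\rho_a(x,y)\le\rho_a(x',y).
\end{equation}

\begin{lem}\label{max}
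If the map $x\mapsto\rho_a(x,y)$ is bounded, it has a maximum. The map $\rho$ is unbounded.
\end{lem}

\begin{proof}
Let $h$ be either of these maps, and suppose that its values are below an ordinal $\alpha$ of $\N_\in$. By collection over the $\beta\eps\alpha$, there is an individual $X$ such that every value of $h$ is taken at some $x\eps X$. For such $x$ we have $\Box(\rk x<\rk X)$. In the first case, $h(X)$ is the maximum by \eqref{monoa}. In the second, $\rho(X)$ exceeds every value of $\rho$ by \eqref{mono}, which is absurd.
\end{proof}

Apply Lemma~\ref{indep} to the formula $\forall x'\,(\rho_a(x',y)\le\rho_a(x,y))$. There are no parameters $\vec u$, so the bound is an ordinal $\Omega$ of $\M$. We call $a$ \emph{negligible} if
\[
\rho(y)\le\rho_a(\Omega,y)\quad\text{for all }y.
\]

\begin{lem}\label{dichotomy}
For every $a$, either $a$ or $\bar a$ is negligible. If $a$ and $b$ are negligible, so is $a\vee b$.
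\end{lem}

\begin{proof}
Suppose first that $\rho_a(\,\cdot\,,y)$ is bounded for every $y$. Given $y$, this map has a maximum at some $x$, and we may take $\rk x<\Omega$ on $a$. Then
\[
\rho(y)=\rho_a(y,y)\le\rho_a(x,y)\le\rho_a(\Omega,y),
\]
so $a$ is negligible.

Otherwise $\rho_a(\,\cdot\,,y_0)$ is unbounded for some $y_0$. Fix $x_0$. For each $y$ there is an $x$ with $\rho_a(x_0,y)\le\rho_a(x,y_0)$. By Lemma~\ref{indep} for this formula, we may take $\rk x<g[x_0,y_0]$ on $a$. Therefore
\[
\rho_{\bar a}(y,x_0)=\rho_a(x_0,y)\le\rho_a(g[x_0,y_0],y_0),
\]
a bound which does not depend on $y$. As $x_0$ was arbitrary, the first case applies to $\bar a$.

The last assertion follows from the identity $\mix\Omega y{a\vee b}=\mix\Omega{\mix\Omega yb}a$.
\end{proof}

\begin{lem}\label{small}
There is an ordinal $\Omega'$ of $\M$ with the following property. If $a$ is negligible, then for every $x$ there is an $x'=_\in x$ with $\rk x'<\Omega'$ on $a$.
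\end{lem}

\begin{proof}
Let $\Omega'$ be the bound of Lemma~\ref{indep} for the formula ``$w$ is the set $V_{\rho_a(\Omega,y)}$ of $\N_\in$'', with unknown $w$. Choose $y$ so that $\rho(y)$ exceeds the rank of $x$ in $\N_\in$. Then so does $\rho_a(\Omega,y)$. Hence $x\in w$ for some $w$ with $\rk w<\Omega'$ on $a$. Take $x'\eps w$ with $x'=_\in x$, and use $\Box(\rk x'<\rk w)$.
\end{proof}

\subsection*{An ordinal and a table determine a set}
In $\M$, let $\Sigma$ be the set of functions from $V_{\Omega'}$ to $\Pw(\Pi)$, and let $\sigma[y]\in\Sigma$ be the table
\[
\sigma[y]:x\longmapsto\|x=_\in y\|\qquad(x\in V_{\Omega'}).
\]
Say that $c$ is a \emph{code} for $A$ if
\[
\Box(c\text{ is an injection from $V_{\rk A}$ into the ordinals greater than }\Omega).
\]
Every $A$ has a code, by AC in $\M$ and Corollary~\ref{rules}(a). We write $c[y]$ for the functional of $c$ and $y$ that evaluates $c$ at $y$ in $\M$, with value $\emptyset$ where this is undefined.

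\begin{lem}\label{key}
Let $c$ be a code for $A$, and let $y,y'\eps A$. If $\rho(c[y])=_\in\rho(c[y'])$ and $\sigma[y]=\sigma[y']$, then $y=_\in y'$.
\end{lem}

\begin{proof}
We have $\Box(y,y'\in V_{\rk A})$ by Corollary~\ref{rules}(d). Let $a=\langle c[y]<c[y']\rangle$. Then $\Box(\mix{c[y]}\Omega a<c[y'])$. If $\bar a$ were negligible, \eqref{mono} would give
\[
\rho(c[y])\le\rho_{\bar a}(\Omega,c[y])=\rho(\mix{c[y]}\Omega a)<\rho(c[y']).
\]
So $a$ is negligible. By symmetry $a'=\langle c[y']<c[y]\rangle$ is negligible, and then so is $b=a\vee a'$. By Lemma~\ref{small}, choose $x=_\in y$ with $\rk x<\Omega'$ on $b$.

Now argue in $\M$, under $\Box$. If $y\ne y'$, then $b=1$ because $c$ is injective. So $x\in V_{\Omega'}$, and $\sigma[y]=\sigma[y']$ gives $\|x=_\in y\|=\|x=_\in y'\|$. If $y=y'$, this equality is trivial. We have shown
\[
\Box\bigl(\|x=_\in y\|=\|x=_\in y'\|\bigr).
\]
By Corollary~\ref{rules}(c), $x=_\in y'$.
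\end{proof}

The tables lie in $\gimel\Sigma$, whose distinct $\eps$-elements may become equal in $\N_\in$. It remains to replace $\gimel\Sigma$ by a set of $\N_\in$.

\begin{thm}\label{SVC}
$\N_\in$ satisfies SVC.
\end{thm}

\begin{proof}
For any $A,c,s$, form the following sets of $\N_\in$:
\[
j(A,c,s)=\{(\rho(c[y]),y)\;;\;y\eps A,\ \sigma[y]=s\},\qquad
J(A,c)=\{j(A,c,s)\;;\;s\eps\gimel\Sigma\}.
\]
Let $c$ be a code for $A$. By Lemma~\ref{key}, the members of $J(A,c)$ are functions from sets of ordinals into $A$. Their ranges cover $A$, since $\sigma[y]\eps\gimel\Sigma$ for every $y$. So, for a large enough ordinal $\alpha$, the evaluation $(\beta,f)\mapsto f(\beta)$ maps a subset of $\alpha\times J(A,c)$ onto $A$. It is now enough to find one set $Z$ into which every $J(A,c)$ injects.

In $\M$, let $T[A,c]$ be the table $(s,s')\mapsto\|j(A,c,s)=_\in j(A,c,s')\|$, defined on $\Sigma\times\Sigma$. These tables form a set. Let $\mu$ be the least ordinal of $\M$ such that each of them is $T[A_0,c_0]$ for some $A_0,c_0\in V_\mu$. Back in $\N$, put
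\[
Z=\bigcup\{J(A_0,c_0)\;;\;A_0,c_0\eps\gimel V_\mu\}.
\]
Given $A$ and $c$, Corollary~\ref{rules}(a) provides $A_0,c_0\eps\gimel V_\mu$ with $T[A_0,c_0]=T[A,c]$. For $s,s'\eps\gimel\Sigma$, Corollary~\ref{rules}(c) then gives
\[
j(A,c,s)=_\in j(A,c,s')\ \leftrightarrow\ j(A_0,c_0,s)=_\in j(A_0,c_0,s').
\]
Thus $\{(j(A,c,s),j(A_0,c_0,s))\;;\;s\eps\gimel\Sigma\}$ is, in $\N_\in$, an injection of $J(A,c)$ into $Z$.
\end{proof}

\begin{cor}\label{forceAC}
In $\N_\in$, if $Z$ is a seed, then the finite sequences of elements of $Z$, ordered by extension, force AC.
\end{cor}

\begin{proof}
This is Blass's argument. The forcing makes $Z$ countable, so every set of $\N_\in$ becomes well orderable. Every set of the extension is the image of a subset of the domain of one of its names, so it is well orderable too.
\end{proof}

\section{The generic extension $\A^\BB$}\label{generic}

Let $\BB$ be a complete Boolean algebra with $0\ne1$, defined in ZF by a formula without parameters. We interpret this definition in $\N_\in$. For a formula $F(\vec x)$ of ZF, let $\bv{F(\vec x)}\in\BB$ be its value in the Boolean-valued universe over $\N_\in$. A set which is not a $\BB$-name is read as the empty name. We use the standard fact that ZF proves $\bv A=1$ for each of its axioms $A$ \cite{Jec03}.

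\subsection*{Conditions}
Apply Corollary~\ref{rules}(e) to ``$w$ is the underlying set of $\BB$''. With (d), this gives a set $D=V_\kappa$ of $\M$ such that every element of $\BB$ is $=_\in$ to some $x\eps\gimel D$. In $\M$, put
\[
P=\Pw(D\times\Pi),\qquad\one=\emptyset,\qquad
pq=\{(x,\sK\cdot\pi)\;;\;(x,\pi)\in p\}\cup\{(x,(\sK\sI)\cdot\pi)\;;\;(x,\pi)\in q\}.
\]
Then $P$ is closed under this product, and $\one\one=\one$. In $\N$ the product is a union: $x\neps pq$ implies $x\neps p$ and $x\neps q$, by the programs $\lambda u\,u\sK$ and $\lambda u\,u(\sK\sI)$, and the converse is realized by $\lambda u\lambda v\lambda b\,buv$. Let $|p|$ be the infimum of $p\cap\BB$, computed in $\N_\in$. Then
\begin{equation}\label{cond}
|\one|=1,\qquad|pq|=|p|\wedge|q|,\qquad\text{each element of $\BB$ is $|p|$ for some }p\eps\gimel P.
\end{equation}
For the last point, take $p=\gimel\{x\}$ with $x\eps\gimel D$; its only $\eps$-element is $x$.

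Let $\CF(p)$ be the formula ``$|p|$ is not $0$''. Suppose that $t$ and $t'$ are products of variables and $\one$, and that each variable of $t'$ occurs in $t$. By \eqref{cond}, some program realizes $\CF(t)\to\CF(t')$ for all values of the variables.

\subsection*{The algebra}
The terms of $\A^\BB$ are the elements of $\Lambda\times P$, its stacks are the elements of $\Pi\times P$, and a process is a pair of a term and a stack. We set $(\xi,p)\cdot(\pi,q)=(\xi\cdot\pi,pq)$. The pole is given by
\[
(\xi,p)\star(\pi,q)\in\bbot^\BB\iff\xi\star\tau\cdot\pi\in\bbot\text{ for every }\tau\Vdash\CF(pq).
\]
So a term receives a realizer of the current condition as its first argument. In each line of the following table, $\cf$ is a program realizing $\CF(t)\to\CF(t')$ for the products $t,t'$ of that line.
\[
\begin{array}{l@{\;=\;}l@{\qquad}l@{\qquad}l}
\multicolumn{2}{c}{}&t&t'\\[2pt]
\app&\lambda x\lambda y\lambda\tau\;x(\cf\tau)y&(pq)r&p(qr)\\
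\cont&\lambda k\lambda\tau\lambda x\;k(x(\cf\tau))&r(pq)&pr\\
\sI^*&\lambda\tau\lambda x\;x(\cf\tau)&\one(pr)&pr\\
\sK^*&\lambda\tau\lambda x\lambda y\;x(\cf\tau)&\one(p(qr))&pr\\
\sW^*&\lambda\tau\lambda x\lambda y\;x(\cf\tau)yy&\one(p(qr))&p(q(qr))\\
\sC^*&\lambda\tau\lambda x\lambda y\lambda z\;x(\cf\tau)zy&\one(p(q(sr)))&p(s(qr))\\
\sB^*&\lambda\tau\lambda x\lambda y\lambda z\;x(\cf\tau)(\app\,y\,z)&\one(p(q(sr)))&p((qs)r)\\
\cc^*&\lambda\tau\lambda x\;\cc(\lambda k\;x(\cf\tau)(\cont\,k))&\one(pr)&p(rr)
\end{array}
\]
Application and continuations are $(\xi,p)(\eta,q)=(\app\,\xi\,\eta,pq)$ and $\kk_{(\pi,r)}=(\cont\,\kk_\pi,r)$. The combinators are $(\sI^*,\one),\dots,(\cc^*,\one)$, and the set of proof-like terms is $\PL\times\{\one\}$.

\begin{lem}\label{algebra}
$\A^\BB$ is a realizability algebra. It is coherent if $\A$ is.
\end{lem}

\begin{proof}
The eight lines of the table match the eight rules of execution. Write a rule in $\A^\BB$, giving the conditions $p,q,s$ to $\xi,\eta,\zeta$, the condition $r$ to $\pi$, and the condition $q$ to $\varpi$. It takes the form $(\xi_1,p_1)\star(\pi_1,q_1)\succ(\xi_2,p_2)\star(\pi_2,q_2)$, where $p_1q_1$ and $p_2q_2$ are the products $t$ and $t'$ of the corresponding line. The program of that line is written so that
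\[
\xi_1\star\tau\cdot\pi_1\succ\xi_2\star(\cf\tau)\cdot\pi_2\quad\text{in }\A.
\]
For instance, $\cc^*\star\tau\cdot\xi\cdot\pi\succ\xi\star(\cf\tau)\cdot(\cont\,\kk_\pi)\cdot\pi$, and $\cont\,\kk_\pi\star\tau\cdot\xi\cdot\varpi\succ\xi\star(\cf\tau)\cdot\pi$. If $\tau\Vdash\CF(t)$, then $\cf\tau\Vdash\CF(t')$. So if the right side of the rule is in $\bbot^\BB$, the left side is too.

For coherence, take a program $\tau\Vdash\CF(\one)$. Given $\theta\in\PL$, choose $\pi$ with $\theta\tau\star\pi\notin\bbot$. Then $\theta\star\tau\cdot\pi\notin\bbot$, so $(\theta,\one)\star(\pi,\one)\notin\bbot^\BB$.
\end{proof}

\subsection*{Realizability in $\A^\BB$ is forcing in $\N$}
We give falsity values in $\A^\BB$ to the formulas of ZF, following \cite{Kri21}. If $F$ is $a\notin b$ or $a\subset b$, we set
\[
\|F\|^\BB=\{(\pi,q)\in\Pi\times P\;;\;\pi\in\|\,|q|\wedge\bv F\text{ is not }0\,\|\}.
\]
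For $\bot,\top,\to,\forall$ we use the clauses of Section~\ref{models}, read in $\A^\BB$. The resulting relation is written $\Vdash^\BB$. Theorem~\ref{basic}(i) applies to it.

Introduce formulas $F^q$ and $p\rhd F$ by prescribing their falsity values in $\A$:
\[
\|F^q\|=\{\pi\;;\;(\pi,q)\in\|F\|^\BB\},\qquad
\|p\rhd F\|=\bigcup_{q\in P}\|\CF(pq)\to F^q\|.
\]
By the definition of $\bbot^\BB$, we have for all $p\in P$
\begin{equation}\label{same}
(\xi,p)\Vdash^\BB F\iff\xi\Vdash p\rhd F.
\end{equation}

\begin{thm}\label{forcing}
Let $F$ be a formula of ZF. In $\N$, for all $p\eps\gimel P$, the formula $p\rhd F$ is equivalent to $|p|\le\bv F$.
\end{thm}

\begin{proof}
Let $\nu(F)\in\BB$ be the supremum of the $|q|$ such that $q\eps\gimel P$ and $\neg F^q$. By the two parts of Lemma~\ref{transfer}, $p\rhd F$ is equivalent to $(\forall q\eps\gimel P)(\CF(pq)\to F^q)$. By \eqref{cond}, this says that $|p|\wedge\nu(F)=0$. So it suffices to prove $\nu(F)=\neg\bv F$, which we do by induction on $F$.

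If $F$ is $a\notin b$ or $a\subset b$, then for $q\eps\gimel P$ the formula $\neg F^q$ means $|q|\le\neg\bv F$, and \eqref{cond} gives the result. Every $q\eps\gimel P$ satisfies $\neg\bot^q$, and none satisfies $\neg\top^q$.

The formulas $(\forall x\,F)^q$ and $\forall x\,F^q$ have the same falsity value. Hence
\[
\nu(\forall x\,F)=\textstyle\bigvee_x\nu(F)=\bigvee_x\neg\bv F=\neg\bv{\forall x\,F}.
\]

Finally, \eqref{same} gives
\[
\|(F\to G)^r\|=\bigcup\{\|(p\rhd F)\to G^q\|\;;\;p,q\in P,\ r=pq\}.
\]
By Lemma~\ref{transfer}, $(F\to G)^r$ fails exactly when $r=pq$ for some $p,q\eps\gimel P$ such that $p\rhd F$ and $\neg G^q$. By the induction hypothesis, $p\rhd F$ means $|p|\le\bv F$, and by \eqref{cond} equality holds for some $p$. Therefore
\[
\nu(F\to G)=\bv F\wedge\nu(G)=\bv F\wedge\neg\bv G=\neg\bv{F\to G}.\qedhere
\]
\end{proof}

\begin{cor}\label{realize}
Let $F$ be a sentence of ZF. If $\bv F=1$ holds in $\N$, there is a program $\Theta_F$ such that $(\Theta_F,\one)\Vdash^\BB F$, for every $\A$.
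\end{cor}

\begin{proof}
By Theorem~\ref{forcing}, $\one\rhd F$ holds in $\N$. Take for $\Theta_F$ a program realizing it, and use \eqref{same}.
\end{proof}

\section{A program for AC and for other axioms}\label{program}

In ZF, let $\gamma\ge1$ be the least ordinal such that $V_\gamma$ is a seed, with $\gamma=1$ if there is none. Let $\BB$ be the regular open algebra of the forcing by finite sequences of elements of $V_\gamma$.

\begin{thm}\label{main}
For each axiom $A$ of ZFC, and in particular for $A=\mathrm{AC}$, there is a program $\Theta_A$ such that, for every realizability algebra $\A$,
\[
(\Theta_A,\one)\Vdash^\BB A.
\]
The algebra $\A^\BB$ is coherent whenever $\A$ is.
\end{thm}

\begin{proof}
A set containing a seed is a seed. So $V_\gamma$ is a seed of $\N_\in$, by Theorem~\ref{SVC}, and $\bv{\mathrm{AC}}=1$ by Corollary~\ref{forceAC}. The axioms of ZF also have value $1$. Apply Corollary~\ref{realize} and Lemma~\ref{algebra}.
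\end{proof}

For $\A=\mathfrak A_0$ this is the main theorem of \cite{Kri21}, with $\A^\BB$ as the generic extension. The extension $\mathfrak A_1$ of that paper keeps $\tau$ at the bottom of the stack instead of the top. It can be built on the same forcing, since Corollary~\ref{forceAC} supplies the generic extension which that construction takes as input.

\subsection*{Computing with $\Theta_{\mathrm{AC}}$}
Let $H$ be an arithmetical or $\Pi^1_1$ sentence. Let $\Phi$ be the program extracted from a proof of $A_1\to\dots\to A_k\to H$, where the $A_i$ are axioms of ZFC. The value of $\Phi$ in $\A^\BB$ is $(\Phi^*,\one)$, where $\Phi^*$ is obtained by starring each combinator and writing $\app$ in front of each application. This translation uses the text of $\Phi$ only. Put
\[
\Psi=\app\,(\cdots(\app\,\Phi^*\,\Theta_{A_1})\cdots)\,\Theta_{A_k}.
\]
By adequacy and Theorem~\ref{main}, $(\Psi,\one)\Vdash^\BB H$, that is, $\Psi\Vdash\one\rhd H$. Now ZF proves $\bv H=1\to H$, because $H$ is downward absolute. By Theorem~\ref{forcing}, there is a program $\Xi$, depending only on $H$, such that $\Xi\Psi\Vdash H$ in every algebra $\A$.

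For example, let $H$ be $\mathcal E\to\forall m\,\exists n\,(f(m,n)=0)$, where $f$ is primitive recursive and $\mathcal E$ is a conjunction of true universal Horn equations between primitive recursive functions. Let $\underline n$ be the $n$-th Church numeral, and put
\[
\|\forall n\indi F(n)\|=\{\underline n\cdot\pi\;;\;n\in\mathbb N,\ \pi\in\|F(n)\|\}.
\]
It is known \cite{Kri12} that, in $\N$, this quantifier ranges over a class of \emph{integers} which contains $0$, is closed under the functional $n\mapsto n+1$, and satisfies induction for all formulas.

Define in $\M$ the functional $e$ by $e[0]=\emptyset$ and $e[n+1]=e[n]\,\gimel\{e[n]\}$, using the product of Section~\ref{generic}. In $\N$ we have $e[n+1]=_\in e[n]\cup\{e[n]\}$ for each integer $n$. By induction, $e$ is a bijection from the integers onto the set $\omega$ of $\N_\in$. The recursion equations hold in $\N$ by Corollary~\ref{rules}(b), so $e$ commutes with the primitive recursive functions. By the same rule $\mathcal E$ holds for the integers, and hence in $\N_\in$. From $\Xi\Psi$ we thus obtain a program $\theta$ such that, in every algebra,
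\[
\theta\Vdash\forall m\indi\bigl(\forall n\indi(f[m,n]\ne0)\to\bot\bigr).
\]

Take the algebra freely generated by the combinators, an inert term $\delta$ and an empty stack $\pi_0$. Fix $m$, and let $\bbot$ consist of the processes which reduce to some $\delta\star\underline n\cdot\pi$ with $f(m,n)=0$. Then $\delta\Vdash\forall n\indi(f[m,n]\ne0)$, so $\theta\star\underline m\cdot\delta\cdot\pi_0\in\bbot$. In other words, the deterministic execution of this process stops on a solution $n$ of $f(m,n)=0$. The solution need not be unique.

\subsection*{Other axioms}
Karagila observed that Krivine's method extends to every axiom obtained by forcing \cite{Kri21}. The same is true here.

\begin{thm}\label{other}
Let $A_0$ be a sentence such that ZFC proves that some partial order forces $A_0$. For a suitable $\BB$, Theorem~\ref{main} holds for all the axioms of $\mathrm{ZFC}+A_0$.
\end{thm}

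\begin{proof}
In $\N_\in$, the forcing of Corollary~\ref{forceAC} gives AC. So one of its conditions forces that a certain name is a partial order forcing $A_0$. The iteration below this condition forces $\mathrm{AC}\wedge A_0$. Define $\BB$ as the regular open algebra of the disjoint sum of all the non-empty partial orders of least rank that force $\mathrm{AC}\wedge A_0$, and as $\{0,1\}$ if there is none. This definition has no parameters, and $\bv{\mathrm{AC}\wedge A_0}=1$ in $\N$. Apply Corollary~\ref{realize}.
\end{proof}

\begin{rem}
As in \cite{Kri21}, the program $\Theta_{\mathrm{AC}}$ is obtained by formalizing the proof and extracting a term from it. We have shortened that proof, but we do not claim that the term is short.

Theorem~\ref{SVC} also bears on Karagila's question of how realizability models relate to symmetric extensions \cite{Kar19}. By a theorem of Usuba \cite{Usu21}, a model of $\mathrm{ZF}+\mathrm{SVC}$ is a symmetric extension of an inner model of ZFC. This therefore applies to the extensional part of every realizability model over a model of ZFC.
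\end{rem}

\end{document}
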